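# Exact persistence law for the modified one-dimensional Sznajd model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sznajd model describes opinion formation on a chain of Ising spins. Sánchez changed its updating rule to remove the antiferromagnetic final state, and his simulations suggested that the fraction of spins that never change then decays with an exponent other than $3/8$. Here it is proved that this fraction is asymptotic to $Ct^{-3/8}$, from a random or an alternating initial state. For biased initial states the exponent is the Derrida–Hakim–Pasquier function of the final density, and for strong bias it does differ from that of the original model. The proof uses no exact solution of the lattice dynamics. It covers a class of finite-range rules that create no domain walls, including the outflow version of the Sznajd model.

&nbsp;

In the Sznajd model [1], spins $S_i=\pm1$ stand for the members of a community choosing between two opinions. The chain is taken here to be infinite, and each pair $[i,i+1]$ is selected at the rings of its own Poisson clock of rate one. The selected pair acts as follows:

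– an agreeing pair gives its value to $S_{i-1}$ and $S_{i+2}$; $\qquad(r1)$

– for a disagreeing pair, $S_{i-1}$ copies $S_{i+1}$ and $S_{i+2}$ copies $S_i$. $\qquad(r2)$

These rules leave the alternating state frozen. Sánchez [2] therefore replaced $(r2)$ by:

– for a disagreeing pair, $S_i$ copies $S_{i-1}$ and $S_{i+1}$ copies $S_{i+2}$. $\qquad(r2')$

Let $P_\pm(t)$ be the probability that $S_0$ equals $\pm1$ throughout $[0,t]$. Three versions of the model have been studied.

(i) In the *original* model each sublattice is a voter model [3]. For independent initial spins, up with probability $p$, the exponent of $P_+$ is thus the value $\theta(p)$ of Derrida, Hakim and Pasquier [4], where
$$\theta(\rho)=\frac2{\pi^2}\Big[\arccos\frac{2\rho-1}{\sqrt2}\Big]^2-\frac18,\qquad \theta(\tfrac12)=\tfrac38 .$$

(ii) For the *outflow* model, which uses $(r1)$ alone, simulations are compatible with $3/8$ [5].

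(iii) For the *modified* model, $(r1)$ with $(r2')$, the exponent appeared to be different, and the question was left open [2].

The closest rigorous result is that of FitzGerald, Tribe and Zaboronski [6], who obtained sharp asymptotics for instantly reacting Brownian motions; see also [7]. It rests on Pfaffian formulae, which are not known for (ii) or (iii). Universality is expected from renormalization arguments [8], but I know of no proof for these models.

**Theorem 1.** *Start the modified or the outflow model from independent spins, up with probability $p\in(0,1)$. Then $\rho=\lim_t\mathbb P(S_0(t)=1)$ exists, $p^2\le\rho\le1-(1-p)^2$, and*
$$P_+(t)\sim C_+t^{-\theta(\rho)},\qquad P_-(t)\sim C_-t^{-\theta(1-\rho)},\qquad 0<C_\pm<\infty .$$
*For $p=1/2$ the fraction of unchanged spins is asymptotic to $Ct^{-3/8}$ with $C>0$. This also holds for the modified model started from the alternating state.*

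This follows from a more general result. Let every window $\{i,\dots,i+r\}$ carry the same finite list of maps of its spins, each applied at the rings of its own Poisson clock. Let the initial spins be independent, with laws periodic in the site. A *wall* is the midpoint of a disagreeing bond. It is *in contact* when another wall lies within distance $r$. A quantity is *negligible* if it is $O(t^{-k})$ for every $k$, and "w.o.p." means "outside an event of negligible probability". The hypotheses are:

(H1) Each map commutes with spin reversal, fixes the two end spins, and does not increase the number of walls. The walls left after an update inherit, in order, the labels of some of the former ones. The others *die*, necessarily in pairs.

(H2) A lone wall performs a random walk with mean zero and positive variance.

(H3) There is $t_0\ge0$ such that for each large $n$ some event $E_n$ of positive probability, determined by the initial spins and rings in $[-2n,2n]\times[0,t_0]$, keeps $S_0$ up until $t_0$ and makes all of $[-n,n]$ up at time $t_0$. Write $\mathbb P_n=\mathbb P(\cdot\,|E_n)$.

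(H4) For every $\eta>0$, a wall spends w.o.p. at most a time $t^\eta$ in contact during $[t_0,t]$. This holds uniformly in its position at time $t_0$, under $\mathbb P$ and all $\mathbb P_n$.

**Theorem 2.** *Under (H1)–(H4), $\rho=\lim_t\mathbb P(S_x(t)=1)$ exists and does not depend on $x$. If $0<\rho<1$, then $t^{\theta(\rho)}P_+(t)$ has a finite positive limit.*

*Proof of Theorem 1 from Theorem 2.* A ring on an agreeing bond pushes the walls on the two adjacent bonds one step away, and a wall pushed onto another annihilates with it. Under $(r2')$, a ring on a wall annihilates it with its neighbour if exactly one adjacent bond has a wall. If both do, the outer two annihilate. So (H1) and (H2) hold with $r=5$.

For independent spins, (H3) holds with $t_0=0$. In the alternating state with $S_0=1$, a ring at $[1,2]$ makes $S_1=1$, and finitely many further rings spread the pair $[0,1]$ over $[-n,n]$. This gives (H3) with $t_0=1$.

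In the modified model, a ring next to a wall either kills it or pushes it. At most five prescribed rings therefore kill a wall in contact, and they occur undisturbed in unit time with probability bounded below. The contact time thus has an exponential tail, which gives (H4).

In the outflow model the same argument bounds the contact time during which the wall is not *buried*, that is, flanked by walls on both sides. Each burial after time zero starts with a nearby ring during such time, so w.o.p. there are at most $t^\eta$ burials. At the start of one, the run of walls on the newly filled side has length one. At time zero its length has an exponential tail. This length increases by one at rate at most one, since an arriving wall leaves an empty bond behind it, and it decreases by two at rate one. Each burial thus lasts at most $t^\eta$ w.o.p., and (H4) follows.

It remains to locate $\rho$. Symmetry gives $\rho=1/2$ for $p=1/2$ and for the alternating state. For general $p$, let $a$ and $b$ be the densities of $+-+$ and $-+-$. Let $c\le2\min(a,b)$ be the density of three consecutive walls. Put $\lambda=1$ for the modified model and $\lambda=0$ for the outflow model. The rules give
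$$\tfrac d{dt}\mathbb P(+)=2(1+\lambda)(a-b),\qquad -\tfrac d{dt}\mathbb P(+-)=2(1+\lambda)(a+b)-(2+\lambda)c .$$
Hence $\frac d{dt}\mathbb P(++)=4(1+\lambda)a-(2+\lambda)c\ge0$. Likewise $\mathbb P(--)$ is nondecreasing, and the bounds on $\rho$ follow. ∎

&nbsp;

Theorem 2 is proved by replacing the lattice dynamics with a continuum one, one time scale after another, with summable errors. This is in the spirit of the treatment of arm probabilities in percolation in [9]. Lemmas 1–3 concern the continuum model, Lemmas 4–5 the lattice, and Lemmas 6–7 the replacement. Time is rescaled so that a lone wall has unit variance per unit time.

Fix $\rho\in(0,1)$ and put $\theta=\theta(\rho)\in(0,1)$. Let $\gamma_y(t)$, $y\in\mathbb R$, be coalescing Brownian motions started from every point [10], called *lines*. Because lines move independently until they meet, they have two standard properties:

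(I) Lines started in disjoint open regions of space-time, and stopped on leaving them, are independent.

(II) Given some lines, the groups of lines that they separate are independent. Each group can be obtained from an independent flow by absorption into the lines bounding it.

For $t>0$, the map $y\mapsto\gamma_y(t)$ is a step function. A jump point $y$ is a *founder*, with *family* $(\gamma_{y-}(t),\gamma_{y+}(t))$. Given a profile $\omega:\mathbb R\to[0,1]$, colour each founder $y$ and its family $1$ with probability $\omega(y)$ and $0$ otherwise, independently. This is the continuum voter model. It is Markov, and for a $\{0,1\}$-valued step profile its interfaces are annihilating Brownian motions [11].

Let $Z_T$ be the set of founders whose families cover the origin before time $T$, and write $\omega(F)=\prod_{y\in F}\omega(y)$. The origin keeps colour $1$ until $T$ with probability
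$$H_T(\omega)=\mathbb E\,\omega(Z_T).$$

For $y>0$, stop $\gamma_y$ at its *lifetime* $\tau(y)$, when it reaches $0$. Let $y_i$ be the jump points of $\tau$, and put $\tau_i=\tau(y_i-)$. Then $Z_T\cap(0,\infty)=\{y_i:\tau_i<T\}$. By (I), the two half-lines contribute independent factors to $H_T$.

It is shown in [6] that the exit times $\tau_i$ form a Pfaffian point process, derived in the variable $\frac12\log t$ from the density $\pi^{-1}\operatorname{sech}$. Theorem 1 of [6], evaluated there for this density, gives for thinning parameter $1-\rho$
$$g(L):=\mathbb E\,\rho^{\#\{i:\,1<\tau_i<L^2\}}\sim c\,L^{-\theta},\qquad c>0. \tag{1}$$

Put $Q_x=[0,x]\times[0,x^2]$. A *circuit* of the annulus $(x,x')$ is a line that stays inside $Q_{x'}\setminus Q_x$ until it reaches $0$. Let $N(x,x')$ be the number of distinct lifetimes of circuits. These counts are superadditive, scale invariant, and independent for disjoint annuli. Considering the line from $\log K$ shows that
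$$\pi(K):=\mathbb P(N(1,K)=0)=O(K^{-1}\log K)=o(K^{-\theta}). \tag{2}$$

**Lemma 1.** $b(L):=\mathbb E\rho^{N(1,L)}\le CL^{-\theta}$ *for* $L\ge1$.

*Proof.* Let $N'(x,L)$ count the distinct lifetimes below $L^2$ of lines avoiding $Q_x$, and put $b'(L)=\mathbb E\rho^{N'(1,L)}$. Fix $K$ with $\pi(K)K^\theta\le1/2$. If the annulus $(1,K)$ has a circuit, every line with lifetime above $K^2$ avoids $Q_1$. Otherwise use $N'(1,L)\ge N'(K,L)$, the latter being independent of that annulus. For $L\ge K$ this gives
$$b'(L)\le g(L/K)+\pi(K)\,b'(L/K).$$
Similarly, if $(L/K,L)$ has a circuit, every line with lifetime below $(L/K)^2$ stays in $Q_L$. Hence $b(L)\le b'(L/K)+\pi(K)\,b(L/K)$. Iterate both inequalities and use (1). ∎

**Lemma 2.** *Put $W_x=\rho^{|Z_T\setminus[-x,x]|}$ and $\mu(x)=\min(1,x^2/T)^\theta$. Then $\mathbb EW_x\le C\mu(x)$. If $0<a<b$, $0<u\le a^2$ and $D\subset\{a\le|y|\le b\}$, then*
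$$\mathbb E[W_{2b};\,Z_T\cap D\ne\emptyset]\le C\big(|D|u^{-1/2}+e^{-a^2/8u}\big)\mu(b),\tag{3}$$
$$\mathbb E[W_{2b};\,\text{two points of }Z_T\cap D\text{ lie within }w]\le C\big(bw^2u^{-3/2}+e^{-a^2/8u}\big)\mu(b).\tag{4}$$

*Proof.* Let $E$ be an event determined by the lines inside $Q_x$ and its mirror image. On each half-line $Z_T$ has at least $N(x,\sqrt T)$ points beyond $x$. So (I) and Lemma 1 give $\mathbb E[W_x;E]\le C\,\mathbb P(E)\mu(x)$.

Take $x=2b$. Except with probability $4e^{-a^2/8u}$, the lines from $\pm a/2$ avoid $0$ and those from $\pm3b/2$ avoid $\pm2b$ until time $u$. In that case the points of $Z_T\cap D$ are jump points of $y\mapsto\gamma_y(u)$, and the jump points in $D$ are determined inside the two boxes. By duality, the jump points have the law of the positions of the lines at time $u$. By Theorem 2 of [12], their one- and two-point intensities are at most $Cu^{-1/2}$ and $C|y-y'|u^{-3/2}$. Integrating these gives (3) and (4). ∎

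**Lemma 3.** *If $\omega=\rho$ outside a bounded interval, then $T^\theta H_T(\omega)$ converges. The limit is positive for the profile $\omega_*$ equal to $1$ on $[-\frac1{40},\frac1{40}]$, to $0$ on the rest of $[-1,1]$, and to $\rho$ elsewhere.*

*Proof.* By scaling and factorization it suffices to study
$$h(T)=\mathbb E\prod_{i:\,\tau_i<T}\psi(y_i,\tau_i),\qquad 0\le\psi\le1,\quad\psi=\rho\ \text{ on }(1,\infty)^2 .$$
Fix $\Lambda>1$. Put $N_{j,k}=N(\Lambda^j,\Lambda^k)$, $a_k=\Lambda^{k+1/4}$ and $a_k'=\Lambda^{k+3/4}$.

We first construct regenerations by splitting, as in [13]. Let $C_k$ be the event that $\gamma_{a_k}$ is a circuit of $(\Lambda^k,\Lambda^{k+1/2})$. Let $C_k'$ be the event that $\gamma_{a'_k}$ is a circuit of $(\Lambda^{k+1/2},\Lambda^{k+1})$. Let $M_k$ count the $y_i$ in $(a_k,a_k')$, and put $m_k=\mathbb E[\rho^{M_k}\mid\gamma_{a_k},\gamma_{a_k'}]$.

On $C_k\cap C_k'$, all lines between these two live until time $\Lambda^{2k}$. By (II), $M_k-1$ is then at most the number of distinct positions at that time in an independent flow started from $(a_k,a_k')$. Hence $m_k\ge\varepsilon_0$ for a constant $\varepsilon_0>0$. With independent uniform variables $U_k$, define
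$$\mathcal R_k=C_k\cap C_k'\cap\{U_k\le\varepsilon_0/m_k\}.$$
These events belong to disjoint annuli and have a common probability $q>0$. Suppose $Y$ depends on the lines from $(0,a_k]$ and on the $U_i$ with $i<k$, and $Y'$ on the lines from $[a_k',\infty)$. Then (I) and (II) give
$$\mathbb E[Y\rho^{M_k}Y';\mathcal R_k]=\varepsilon_0\,\mathbb E[Y;C_k]\;\mathbb E[Y';C_k'].\tag{5}$$

Next we show that long stretches without regeneration have exponentially small relative weight. Put
$$V_{j,k}=\rho^{N_{j,k}}\,\mathbf 1\{\text{no }\mathcal R_i\text{ occurs for }j\le i<k\},\qquad v_n=\Lambda^{n\theta}\,\mathbb EV_{0,n}.$$
The sequence $v_n$ is submultiplicative, so it decays exponentially unless $v_n\ge1$ for all $n$. Suppose the latter. For $K<k<n-K-1$ set
$$Y_k=V_{0,k}\,\mathbf 1\{N_{k-K,k}\ge1\}\;\mathbf 1_{\mathcal R_k}\;\mathbf 1\{N_{k+1,k+1+K}\ge1\}\,V_{k+1,n}.$$
By Lemma 1,
$$\mathbb E[V_{0,k};N_{k-K,k}=0]\le C\Lambda^{-(k-K)\theta}\pi(\Lambda^K).$$
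By (2) this is at most $\frac12\Lambda^{-k\theta}$ for a large fixed $K$. The other side is treated in the same way, so $\mathbb EY_k\ge\frac q4\Lambda^{-n\theta}$.

The event $N_{k-K,k+1+K}>m$ contributes at most $C_K\,\mathbb P(N_{0,2K+1}>m)\Lambda^{-n\theta}$ to $\mathbb EY_k$. Fix $m$ so that this is at most $\frac q8\Lambda^{-n\theta}$. Outside that event, if $Y_k>0$, the two circuits required in $Y_k$ separate all others into three groups, and $N_{0,n}\le N_{0,k}+m+N_{k+1,n}$. The $Y_k$ have disjoint supports. Therefore
$$b(\Lambda^n)\ge(n-2K-2)\,\rho^m\,\tfrac q8\,\Lambda^{-n\theta},$$
which contradicts Lemma 1. So $v_n$ decays exponentially.

Now put $u_n=\mathbb E[\rho^{|Z_{\Lambda^{2n}}\cap(a_0',\infty)|}\mid C_0']$, which is $O(\Lambda^{-n\theta})$ by Lemma 1. Decompose according to the first regeneration before $n$, taken among $k\ge1$ in the case of $u_n$. By (5) and scaling,
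$$h(\Lambda^{2n})=e_n+\sum_{k=0}^{n-1}\beta_ku_{n-k},\qquad u_n=e_n'+\sum_{k=1}^{n-1}f_ku_{n-k}.$$
All coefficients are nonnegative, with $e_k,\beta_k\le\mathbb EV_{0,k}$ and $e'_k,f_k\le\mathbb EV_{1,k}$, and $f_1>0$. The coefficients $\beta_k$ and $f_k$ do not depend on $n$, since every $y_i<a_k'$ has $\tau_i<\Lambda^{2k+2}$ on $\mathcal R_k$.

Thus $\Lambda^{n\theta}u_n$ is a bounded solution of an aperiodic renewal equation with summable forcing. By the discrete renewal theorem [14] it has a limit $u_\infty$. Consequently
$$\Lambda^{n\theta}h(\Lambda^{2n})\to u_\infty\sum_k\Lambda^{k\theta}\beta_k .$$
Since $h$ is monotone and $\Lambda>1$ is arbitrary, $T^{\theta/2}h(T)$ converges.

Choosing $\psi$ so that $h(L^2)=g(L)$, we see from (1) that $u_\infty>0$. For $\omega_*$ we have $\beta_0>0$, because the line from $1/40$ can merge with $\gamma_{a_0}$ before reaching $0$. ∎

&nbsp;

We turn to the lattice. Let $\sigma_t(x)$ be the indicator that $S_x(t)=1$, extended to real $x$ by rounding. Let $A_t$ be the event that the origin stays up until time $t$, and let $P(t)$ be its probability under the law in use. The estimates below are uniform over $\mathbb P$ and the $\mathbb P_n$, with $n=0$ standing for $\mathbb P$. The number $\eta>0$ is as small as desired. Statements that hold w.o.p. hold simultaneously over any region of polynomial size, by a union bound and the finite speed of the walls.

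From any time $s\ge t_0$ on, attach to each wall $X_i$ a *free walk*. It copies the jumps of $X_i$ while that wall is alive and not in contact, and otherwise jumps like a lone wall, using auxiliary clocks. The free walks have constant jump rates and never jump together. They are therefore independent of each other and of the past.

By (H4), a wall and its free walk make w.o.p. at most $t^\eta$ different jumps while the wall lives, up to time $t$. The Komlós–Major–Tusnády theorem [15] places each free walk within $t^\eta$ of a Brownian motion w.o.p. So there are Brownian motions $B_i$ with $B_i(s)=X_i(s)$, whose increments are independent of each other and of the past, such that w.o.p.
$$|X_i-B_i|\le t^\eta\quad\text{on }[s,t],\text{ while wall }i\text{ lives.}\tag{6}$$

**Lemma 4.** *The following hold w.o.p. (a) Between times $u<v$ in $[t_0,t]$, a wall moves at most $t^\eta(1+\sqrt{v-u})$. (b) At time $t$, an interval of length $t^{1/2+\eta}$ contains at most $t^{3\eta}$ walls.*

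*Proof.* Part (a) follows from (6). If (b) fails while (a) holds, some $M=\lfloor t^{3\eta}\rfloor+1$ walls survive throughout $[t_0,t]$ in a fixed interval $I$ of length $L=5t^{1/2+\eta}$.

Fix $M$ walls in $I$ at time $t_0$. Cut $[t_0,t]$ into periods of length $(L/M)^2+1$; their number is of order $Mt^\eta$. If all $M$ walls are alive in $I$ at the start of a period, two of them are within $2L/M$. With probability bounded below, the increments of their free walks would make them cross within time $(L/M)^2$, so one of them comes into contact first. With probability bounded below, that contact then lasts a unit time.

Hence the probability that all $M$ survive in $I$ with total contact time below $cMt^\eta$ is at most $e^{-c'Mt^\eta}$. This remains negligible after summing over the at most $(L+1)^M$ choices of walls. A total contact time of $cMt^\eta$ or more is excluded by (H4), applied with $\eta/2$. ∎

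**Lemma 5.** *The limit $\rho$ exists. Suppose $y$ is at distance at least $s^{1/2+\eta}$ from $F\cup[-2n,2n]$, where $F$ is countable. Then*
$$\big|\mathbb E[\mathbf 1_{A_s}\sigma_s(F)(\sigma_s(y)-\rho)]\big|\le Cs^{-1/3}P(s)+\text{negligible}.$$

*Proof.* Work first under $\mathbb P$. Consider the number of up spins in an interval of length about $s^2$ made of whole periods. By (H2), its drift is bounded by a constant times one plus the number of walls in contact there. By Lemma 4(b) and (H4), the mean density therefore changes by $O(s^{-1/2+3\eta})$ during $[s,2s]$. Neighbouring spins differ with probability $O(s^{-1/2+3\eta})$. Summing over dyadic times gives $\mathbb E\sigma_s(y)=\rho+O(s^{-1/3})$.

Next we show that information spreads diffusively. Take two copies of the process with the same initial spins and clocks in an interval or half-line, whose ends are at least $\sqrt s$ away from $[-2n,2n]$. Until time $s^{1/4}$, disagreement advances w.o.p. by at most $s^{1/3}$.

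At a later time $u\le s$, Lemma 4(b) gives a wall-free gap of length $\frac12u^{1/2-2\eta}$ within $u^{1/2+\eta}$ of each end of the region of agreement. By Lemma 4(a), no wall of either copy approaches the middle third of the gap during the next $u^{1-7\eta}$ units of time. The copies therefore continue to agree on the inner side of the gaps. After $O(s^{7\eta})$ such steps we reach time $s$, and disagreement has advanced by $O(s^{1/2+8\eta})$.

Use this with $\eta/10$ in place of $\eta$. Let $J$ be the interval of length $s^{1/2+\eta}$ centred at $y$. Resample the initial spins and clocks outside $J$ from $\mathbb P$ to get $\sigma'$, and independently resample those inside $J$ to get $\sigma''$. The two processes are independent, and $\sigma'$ has law $\mathbb P$. W.o.p., $\sigma_s(y)=\sigma'_s(y)$ and $\mathbf 1_{A_s}\sigma_s(F)$ has the same value for $\sigma''$ as for $\sigma$. The bound follows. ∎

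&nbsp;

The two models can now be joined. Assume $0<\rho<1$, and put $\kappa=1/200$ and $R=R(s)=s^{1/2+\kappa}$. Let $[\zeta]_x$ be the profile equal to $\zeta$ on $[-x,x]$ and to $\rho$ outside. Define
$$G_T(s)=\mathbb E\big[\mathbf 1_{A_s}H_{T-s}([\sigma_s]_{R(s)})\big],\qquad\text{so that}\quad G_T(T)=P(T).$$
Run a continuum voter model $\xi$ from time $s$, starting from $\tilde\omega=[\sigma_s]_{6R}$. For $s\le s'\le4s$ and $T\ge s'$, let $A'$ be the event that $A_s$ holds and the origin keeps colour $1$ during $(s,s']$. Put
$$\Phi_T(s')=\mathbb E\big[\mathbf 1_{A'}H_{T-s'}([\xi_{s'}]_{R(s')})\big].$$
Thus $\Phi_T(s)=G_T(s)$, and $R\le R(s')\le3R$. Assume $16n\le R$. Call a quantity *small* if, for a fixed $\varepsilon>0$, its absolute value is at most
$$Cs^{-\varepsilon}\big(s^\theta P(s/2)+1\big)T^{-\theta},$$
uniformly in $n$, $s'$, $T$ and large $s$. Lemma 2 will be used with $T-s'$ in place of $T$. For $x^2\ge s'$ this gives $\mu(x)\le(2x^2/T)^\theta$.

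**Lemma 6.** *$\Phi_T(s')-G_T(s)$ is small.*

*Proof.* By the Markov property, $\mathbb E[\mathbf 1_{A'}H_{T-s'}(\xi_{s'})]$ does not depend on $s'$. It suffices to show that it differs from $\Phi_T(s')$ by a small quantity, for every $s'$ including $s'=s$.

Let $Z=Z_{T-s'}$ come from an independent flow. Replace the factors $\xi_{s'}(y)$ with $|y|>R(s')$ by $\rho$, one at a time from the outside. The difference is
$$\mathbb E\sum_{y\in Z,\ |y|>R(s')}\rho^{\#\{z\in Z:\,|z|>|y|\}}\;\delta\big(y,\,Z\cap(-|y|,|y|)\big),\tag{7}$$
where $\delta(y,F)=\mathbb E[\mathbf 1_{A'}\xi_{s'}(F)(\xi_{s'}(y)-\rho)]$. Always $|\delta|\le P(s)$.

Group the terms into shells $x<|y|\le2x$, with $x=2^jR(s')$ and $j\ge0$. Summing a geometric series bounds the contribution of a shell by $(1-\rho)^{-1}W_{2x}\max|\delta|$. Take $\eta=\kappa(1-\theta)/4$ and $w=\sqrt s\,x^\eta<x/2$.

Suppose first that $F$ is at distance at least $w$ from $y$. Except with probability $Ce^{-cx^{2\eta}}$, the four lines started at time $s$ from $y\pm w/4$ and $y\pm3w/4$ move less than $w/4$ until $s'$. The founder $y_0$ of the family covering $y$ is then within $w/4$ of $y$. It is also at least $w/2$ from the set $F_0$ of founders whose families cover a point of $F$ at time $s'$ or visit the origin before then.

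Given the flow, the expectation defining $\delta$ becomes $\mathbb E[\mathbf 1_{A_s}\tilde\omega(F_0)(\tilde\omega(y_0)-\rho)]$. This vanishes if $|y_0|>6R$, and otherwise Lemma 5 applies. So
$$|\delta|\le\big(Cs^{-1/3}P(s)+\text{negligible}\big)\mathbf 1\{x\le12R\}+Ce^{-cx^{2\eta}}.$$
Multiplying by $\mathbb EW_{2x}\le C(x^2/T)^\theta$ and summing over shells gives a small quantity.

Otherwise two points of $Z$ with modulus in $[x/2,2x]$ lie within $w$. By (4) with $u=x^{2-\eta}$, these cases contribute to (7) at most
$$C\,P(s)\sum_x s\,x^{-2+4\eta}(x^2/T)^\theta\le C\,P(s)\,(s/T)^\theta\,s^{-2\kappa(1-\theta)}R^{4\eta}.$$
This is small, since $R^{4\eta}\le s^{\kappa(1-\theta)}$. ∎

**Lemma 7.** *If $2s\le s'\le4s$, then $\Phi_T(s')-G_T(s')$ is small.*

*Proof.* Put $\Delta=s^{1/10}$ and $d=s^{2/5}$. *Track* the walls lying in $(-6R,6R)$ at time $s$. By Lemma 4 there are w.o.p. at most $s^{2\kappa}$ of them.

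Apply (6) from time $s/2$. Given the past at that time, the Brownian positions at time $s$ are independent, with densities $O(s^{-1/2})$. So, outside a part of $A_{s/2}$ of probability at most $Cs^{4\kappa-1/10}P(s/2)$ plus a negligible amount, the tracked walls are at distance at least $d$ from each other and from the origin at time $s$.

Condition on such a configuration and apply (6) afresh from time $s$. W.o.p., the lines from $\pm6R$ stay outside $[-5R,5R]$ until $s'$. In that interval $\xi$ then agrees with the continuum model whose initial interfaces are exactly the tracked walls. We realize the interfaces of that model by the $B_i$, deleting two living ones when they meet.

Add an index $0$ with $B_0\equiv0$. For each pair $e=\{i,j\}$, let $t_e$ be the first time at which $|B_i-B_j|=3\Delta$, and put $I_e=[t_e,t_e+s^{2/5}]$. Except with conditional probability $Cs^{8\kappa-1/10}$, the following hold.

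(a) On each $I_e$, the difference $B_i-B_j$ takes both values $\pm3\Delta$.

(b) The intervals $I_e$ with $t_e\le s'$ are disjoint and end before $s'$.

(c) At time $s'$ all differences $|B_i-B_j|$ are at least $d$.

Indeed, for one pair, (a) fails with probability $O(\Delta s^{-1/5})$ and (c) with probability $O(ds^{-1/2})$. W.o.p. no difference changes by $s^{3/10}$ in a time $s^{2/5}$, so (c) implies the second part of (b).

If two intervals overlap, the planar process formed by the two differences, with signs chosen to make them initially positive, leaves the quadrant $(3\Delta,\infty)^2$ within $s^{3/10}$ of its corner. After a linear change of coordinates it is a standard Brownian motion in a wedge contained in a half-plane, and it starts at distance at least $cd$ from the apex. The half-plane hitting estimate bounds this probability by $Cs^{3/10}/d$. All three bounds are $O(s^{-1/10})$, and there are $O(s^{8\kappa})$ choices of two pairs.

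Assume (a)–(c) and $|X_i-B_i|\le\Delta$. Walls cannot cross, so in either system at least one wall of a pair $e$ is dead by the end of $I_e$. Before $t_e$ the two are more than $r$ apart. By (b), the tracked walls therefore obey the same rule in both systems, as long as untracked walls are far away. If both members of $e$ are alive at $t_e$, they annihilate each other during $I_e$, and no other deaths occur. Likewise, the origin changes exactly when some wall $i$ is alive at a time $t_{\{i,0\}}\le s'$.

It remains to exclude influence from the untracked walls. Take $\eta<\kappa/10$. By Lemma 4(b) at time $s$ and Gaussian bounds, w.o.p. every interval of length $s^{1/2+\eta}$ holds $O(s^{3\eta})$ of the $B_i$, living or dead, at all times in $[s,s']$. Cut $[s,s']$ into slabs of length $s^{1-7\eta}$. As in Lemma 5, choose in each slab two gaps, much wider than $\Delta$, that no $B_i$ enters during the slab. They start near $\pm5R$ and move inward by $O(s^{1/2+\eta})$ per slab, so they stay outside $[-4R,4R]$.

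Untracked walls do not reach these gaps. A wall between them can only have met walls that were between them at the time. Induction over the intervals $I_e$ shows that the same walls between the gaps survive in both systems.

Hence $A'=A_{s'}$ on the good event. If they occur, $\xi_{s'}$ and $\sigma_{s'}$ differ in $[-3R,3R]$ only on a set $D$ with $|D|\le2\Delta s^{2\kappa}$, at distance at least $d/2$ from the origin. By (3) with $u=s^{3/5}$, the two values of $H_{T-s'}$ differ by at most $Cs^{2\kappa-1/5}(R^2/T)^\theta$. On the bad event both values are at most $C(R^2/T)^\theta$. The total error is at most
$$\big(Cs^{8\kappa-1/10}P(s/2)+\text{negligible}\big)\,s^{2\kappa}(s/T)^\theta,$$
which is small because $10\kappa<1/10$. ∎

*Proof of Theorem 2.* Let $s$ be large and $T\ge2s$. Join $s$ to $T$ by a sequence of times whose successive ratios lie in $[2,4]$. Put $m(T)=\sup_{s/2\le u\le T}u^\theta P(u)$. Lemmas 6 and 7 give
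$$\big|T^\theta P(T)-T^\theta G_T(s)\big|\le Cs^{-\varepsilon}\big(m(T)+1\big).\tag{8}$$
By Lemma 2, $T^\theta G_T(s)\le CR(s)^{2\theta}$. For large $s$ the term $Cs^{-\varepsilon}m(T)$ can be absorbed, and we obtain
$$m(\infty)\le C'R(s)^{2\theta}\tag{9}$$
under $\mathbb P$ and under every $\mathbb P_n$ with $16n\le R(s)$.

Under $\mathbb P$, one fixed $s$ in (9) shows that $t^\theta P(t)$ is bounded. The right side of (8) is then $O(s^{-\varepsilon})$, uniformly in $T$. For each $s$, $T^\theta G_T(s)$ converges as $T\to\infty$, by Lemma 3 and dominated convergence. Therefore $T^\theta P_+(T)$ converges.

For positivity take $n=\lfloor R(s)/16\rfloor$. Under $\mathbb P_n$, Lemma 4(a) shows that w.o.p. $[-R/40,R/40]$ stays up during $[t_0,s]$. Then $A_s$ holds and $[\sigma_s]_R\ge\omega_*(\cdot/R)$. By Lemma 3 and scaling, $\liminf_TT^\theta G_T(s)\ge cR^{2\theta}$, with $c>0$ independent of $s$. By (8) and (9),
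$$\liminf_{T\to\infty}T^\theta\,\mathbb P_n(A_T)\ge(c-C''s^{-\varepsilon})R^{2\theta}>0$$
for large $s$. Since $P_+(T)\ge\mathbb P(E_n)\,\mathbb P_n(A_T)$, the limit is positive. ∎

&nbsp;

Finally, the original and modified models can be compared. The voter model satisfies (H1)–(H4), again by pushing a wall onto its neighbour, and it conserves the density. Theorem 2 thus applies to each sublattice of the original model, with $\rho=p$. At $p=1/2$ both models have exponent exactly $3/8$, so the difference seen in [2] does not survive at long times on the infinite chain.

A difference does appear for strong bias. In the modified model an isolated up spin cannot grow and dies at rate $4$. The spin at time $t$ depends on the initial spins in a random interval, determined by the clocks, whose length has finite second moment. Hence $\mathbb P(S_0(t)=1)=pe^{-4t}+O(p^2)$ for fixed $t$. Since $\mathbb P(--)$ is nondecreasing, $\rho\le2\,\mathbb P(S_0(t)=1)$ for every $t$, and so $\rho/p\to0$ as $p\to0$. As $\theta$ is strictly decreasing, for small $p$ the unchanged fraction decays with exponent $\theta(1-\rho)<\theta(1-p)$, more slowly than in the original model. The amplitudes $C_\pm$, and the exact value of $\rho$ for $p\ne1/2$, are not determined here.
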